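\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vs}{\vec{s}}
\newcommand{\vt}{\vec{t}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vo}{\vec{\omega}}
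\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\title[The Lekili--Ueda conjecture on line bundles]{The maximally-graded invertible hypersurfaces of dimension at least three that admit a full exceptional collection of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lekili and Ueda conjectured that the maximally-graded hypersurface stack of an invertible polynomial has a tilting object made of line bundles. Favero, Kaplan and Kelly found a cubic threefold for which this fails. We decide the conjecture for every such stack of dimension at least three. It holds exactly for Brieskorn--Pham polynomials, and in all other cases no exceptional collection of line bundles has maximal length. The same is true for surfaces that contain no coordinate line, which gives counterexamples of the least possible dimension. Among surfaces that contain a coordinate line, both outcomes occur.
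\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. A polynomial
\[
w=\sum_{i=1}^n\prod_{j=1}^n x_j^{a_{ij}}\in\C[x_1,\dots,x_n]
\]
is called \emph{invertible} when
\begin{enumerate}
\item its exponent matrix $A=(a_{ij})$ has non-zero determinant;
\item it is homogeneous, of degree $d$ say, for some positive integer weights $q_1,\dots,q_n$; and
\item its critical locus consists of the origin.
\end{enumerate}
The simplest examples are the \emph{Brieskorn--Pham} polynomials $x_1^{p_1}+\dots+x_n^{p_n}$ with all $p_i\geq2$.

Let $\Gamma_w\subset\gm^n$ be the group of diagonal matrices that multiply $w$ by a scalar, and put
\[
X_w:=\big[\big(\Spec(\C[x_1,\dots,x_n]/(w))\setminus0\big)/\Gamma_w\big].
\]
This is a smooth proper Deligne--Mumford stack of dimension $n-2$. An early version of \cite{LU18} contained the following prediction.

\begin{conjecture}[Lekili--Ueda; see {\cite[Conjecture 1.1]{FKK20}}]\label{conj}
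For every invertible $w$, some direct sum of line bundles is a tilting object of $\dbcoh{X_w}$.
\end{conjecture}

Favero, Kaplan and Kelly \cite{FKK20} disproved it for the cubic
\begin{equation}\label{klein}
x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1.
\end{equation}
We show that in dimension at least three, every invertible polynomial other than the Brieskorn--Pham ones is a counterexample. For $n=4$, we say that $X_w$ \emph{contains a coordinate line} if $w$ lies in an ideal $(x_i,x_j)$.

\begin{theorem}\label{main}
Let $w$ be an invertible polynomial in $n$ variables. Suppose that $n\geq5$, or that $n=4$ and $X_w$ contains no coordinate line. The following are equivalent.
\begin{enumerate}
\item Some direct sum of line bundles on $X_w$ is a tilting object.
\item $X_w$ has a full exceptional collection of line bundles.
\item $X_w$ has an exceptional collection of line bundles of length $\rk K_0(X_w)$.
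\item $w$ is a Brieskorn--Pham polynomial.
\end{enumerate}
\end{theorem}

The new implication is (3)$\Rightarrow$(4). It comes from an explicit bound on the length of exceptional collections of line bundles (Proposition~\ref{bound}). In each dimension at least two, the ratio of the greatest such length to $\rk K_0(X_w)$ can be arbitrarily small (Proposition~\ref{ratio}).

A smaller symmetry group never helps. Let $J_w$ be the identity component of $\Gamma_w$. For a subgroup $J_w\subseteq\Gamma\subseteq\Gamma_w$, define $X_{w,\Gamma}$ as above with $\Gamma$ in place of $\Gamma_w$.

\begin{theorem}\label{subgroups}
Let $w$ be invertible, $n\geq5$ and $J_w\subseteq\Gamma\subseteq\Gamma_w$. Then $X_{w,\Gamma}$ has a full exceptional collection of line bundles if and only if $w$ is a Brieskorn--Pham polynomial and $\Gamma=\Gamma_w$.
\end{theorem}

One might expect Theorem~\ref{main} to hold for all surfaces. It does not, and a coordinate line does not guarantee a collection either.

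\begin{theorem}\label{surfaces}
In the following two families, $X_w$ contains the line $x_2=x_4=0$.
\begin{enumerate}
\item If $w=x_1^ax_2+x_2^2+x_3^bx_4+x_4^2$ with $a,b\geq2$, then Conjecture~\ref{conj} holds for $w$.
\item If $w=x_1^mx_2+x_2^2x_3+x_3^mx_4+x_4^m$ with $m\geq19$, then every exceptional collection of line bundles on $X_w$ is shorter than $\rk K_0(X_w)$.
\end{enumerate}
\end{theorem}

We do not classify the other surfaces that contain a coordinate line. In the list of Kreuzer and Skarke \cite{KS92}, these come from the chains and loops of length four and from the sums of two chains or loops of length two.

\subsection{Relation to the literature}

The implication (4)$\Rightarrow$(1) of Theorem~\ref{main} is due to Ishii and Ueda \cite{IU12}; see \cite{HIMO} for a more general statement. For $n=3$, the stack $X_w$ is a weighted projective line, so Conjecture~\ref{conj} holds by Geigle and Lenzing \cite{GL87}. For $n\leq2$ it is trivial. Hence the surfaces in Theorem~\ref{main} give counterexamples of minimal dimension.

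To our knowledge, \eqref{klein} was the only counterexample in the literature. The proof in \cite{FKK20} lists the $\Ext$ groups between line bundles on that threefold. It obtains the sharp bound $24$, while a full collection needs $54$ objects. Our bound is weaker for that polynomial, but it applies to all $w$ at once.

The obstruction is specific to line bundles. Full exceptional collections of other objects exist on $X_w$ for $n=4$ by \cite{IU15}, and in general by \cite{FKKb} and Orlov's theorem, as in \cite[Section 3]{FKK20}. The same contrast appears in the counterexamples to King's conjecture on toric varieties \cite{HP06,Efi14}. Later versions of \cite{LU18} ask whether $X_w$ has a tilting object of any kind. We do not address that question.

Our method is to deform the Euler form on line bundles, keeping it zero on pairs with no $\Ext$ groups. An exceptional collection has a unitriangular Gram matrix for each deformed form, so its length is at most the rank of that form. This use of rank is familiar from Haemers' bound on the Shannon capacity of a graph \cite{Hae79} and from its directed versions \cite{CFGLS,Blo93}. Here the rank is the number of poles of a rational function on $\Gamma_w$, and a single monomial $x_i^ax_j$ in $w$ allows one more pole to be cancelled.

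\subsection{Plan of the paper}

Section~\ref{sec:line} describes the line bundles on $X_w$ and their cohomology. Section~\ref{sec:rank} defines the deformed Euler forms and computes their ranks. Section~\ref{sec:length} proves Theorems~\ref{main} and~\ref{subgroups}, and Section~\ref{sec:surf} proves Theorem~\ref{surfaces}.

\section{Line bundles and their cohomology}\label{sec:line}

From now on $w$ is invertible and $n\geq3$. We fix $J_w\subseteq\Gamma\subseteq\Gamma_w$ and write
\[
R=\C[x_1,\dots,x_n]/(w),\qquad U=\Spec R\setminus0,\qquad X=X_{w,\Gamma}=[U/\Gamma].
\]
The ring $R$ is a graded hypersurface ring of dimension at least two with an isolated singularity. It is therefore a normal domain.

\subsection{The group $\Gamma$ and its characters}

For every $i$, some partial derivative of $w$ is non-zero on the $x_i$-axis. Hence
\begin{equation}\label{pointer}
\text{$w$ contains a monomial $x_i^a$, or a monomial $x_i^ax_j$ with $j\neq i$.}
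\end{equation}
Since $w$ has no linear term, we have $a\geq1$ and $0<q_i<d$.

The $n$ monomials of $w$ define an isogeny $\mu\colon\gm^n\to\gm^n$, whose kernel $G_w$ has order $|\det A|$. The group $\Gamma_w$ is the preimage of the diagonal under $\mu$. Normalize the weights so that $\gcd(q_1,\dots,q_n)=1$. Then $z\mapsto(z^{q_1},\dots,z^{q_n})$ identifies $\gm$ with $J_w$. Thus $\Gamma$ is a disjoint union of
\[
\tau:=[\Gamma:J_w]
\]
copies of $\gm$.

Let $L$ be the character group of $\Gamma$, written additively. We write $e^l$ for $l\in L$ viewed as a function on $\Gamma$, so that the $e^l$ form a basis of $\OO(\Gamma)$. Restriction to $J_w$ defines $\deg\colon L\to\Z$. The ring $R$ is $L$-graded. Let $\vx_i\in L$ be the degree of $x_i$ and $\vc\in L$ the degree of $w$, and put
\[
\vo=\vc-\sum_i\vx_i,\qquad L_+=\sum_i\Z_{\geq0}\,\vx_i,\qquad G=\Gamma\cap G_w=\{e^{\vc}=1\}.
\]
On each component of $\Gamma$, the function $e^l$ is a constant times $z^{\deg l}$. So if $\deg l>0$, then $e^l$ takes each non-zero value at exactly $\tau\deg l$ points, each with multiplicity one. In particular $|G|=\tau d$ and $|L/\Z l|=\tau\deg l$.

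\subsection{The Picard group}

Each $l\in L$ defines a line bundle $\OO(l)$ on $X$, and $\OO(\vo)$ is the canonical bundle.

\begin{proposition}\label{picard}
\leavevmode
\begin{enumerate}
\item If $n\geq5$, every line bundle on $X$ is isomorphic to some $\OO(l)$.
\item The group $\Pic(X_w)$ is generated by the $\OO(l)$ and by the divisors $\{x_i=x_j=0\}$ with $w\in(x_i,x_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A local complete intersection that is factorial in codimension at most three is factorial \cite[XI, Corollaire 3.14]{SGA2}. This applies to the local ring of $R$ at the origin. A positively graded normal domain has the same class group as its local ring at the origin \cite[Corollary 10.3]{Fos73}, so $\Pic U=0$. The units on $U$ are the units of $R$, which are constant. Hence every $\Gamma$-linearization of $\OO_U$ is given by a character.

(2) The map $\mu$ identifies the open substack $\{x_1\cdots x_n\neq0\}$ of $X_w$ with
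\[
\Big\{[m_1:\dots:m_n]\in\PP^{n-1}\ \Big|\ \sum m_i=0,\ \prod m_i\neq0\Big\}.
\]
This is open in an affine space, so its Picard group is trivial. As $X_w$ is smooth, $\Pic(X_w)$ is generated by the prime components of the divisors $\{x_i=0\}$.

Fix $i$, and let $T_i\subset\A^n$ be the locus where $x_i$ is the only vanishing coordinate. A component of $\{x_i=0\}$ that misses $T_i$ lies in some $\{x_i=x_j=0\}$, and equals it for dimension reasons. It now suffices to show that at most one component meets $T_i$, and that it has multiplicity one. Its class is then that of $\OO(\vx_i)$ minus a combination of the others.

The polynomial $w_i=w|_{x_i=0}$ is a non-empty partial sum of the monomials of $w$. Its zero scheme in $\gm^n$ is therefore the preimage under $\mu$ of an open subset of a hyperplane. Since $\mu$ is an \'etale Galois cover, this zero scheme is smooth, and $G_w$ acts transitively on its components if it has any. It is the product of $\gm$ with $\{w=0\}\cap T_i$, so the latter scheme has the same two properties. This proves the claim.
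\end{proof}

\subsection{Cohomology}

We call a line bundle \emph{acyclic} if all its cohomology groups vanish, including $H^0$.

\begin{lemma}\label{cohomology}
We have $H^0(X,\OO(l))=R_l$ and $H^{n-2}(X,\OO(l))=(R_{\vo-l})^*$, and the other cohomology groups vanish. In particular, $\OO(l)$ is acyclic if and only if $l\notin L_+\cup(\vo-L_+)$.
\end{lemma}

\begin{proof}
The group $H^i(X,\OO(l))$ is the degree $l$ part of $H^i(U,\OO_U)$. The ring $R$ is Gorenstein of dimension $n-1\geq2$, with canonical module $R(\vo)$. So the first statement is graded local duality. As $R$ is a domain, every monomial is non-zero in $R$. Hence $R_l\neq0$ exactly when $l\in L_+$.
\end{proof}

\section{Ranks of the deformed Euler forms}\label{sec:rank}

For $\lambda=(\lambda_1,\dots,\lambda_n)\in(\C^*)^n$, consider the rational function
\[
F_\lambda=\frac{1-e^{\vc}}{\prod_{i=1}^n(1-\lambda_i^{-1}e^{\vx_i})}
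\]
on $\Gamma$. For $\lambda=\mathbf1=(1,\dots,1)$ it is the Hilbert series of $R$. Expanding $F_\lambda$ at $z=0$ and at $z=\infty$ gives
\begin{align*}
\sum_{l\in L}f^+_\lambda(l)\,e^l&=(1-e^{\vc})\prod_{i=1}^n\sum_{k\geq0}\lambda_i^{-k}e^{k\vx_i},\\
\sum_{l\in L}f^-_\lambda(l)\,e^l&=(-1)^{n+1}e^{\vo}(1-e^{-\vc})\prod_{i=1}^n\sum_{k\geq0}\lambda_i^{k+1}e^{-k\vx_i}.
\end{align*}
Each coefficient is a finite sum, since the weights are positive. Put $\chi_\lambda=f^+_\lambda-f^-_\lambda$.

\begin{lemma}\label{support}
For all $\lambda\in(\C^*)^n$ and $l\in L$:
\begin{enumerate}
\item $\chi_{\mathbf1}(l)=\chi(X,\OO(l))$;
\item if $\OO(l)$ is acyclic, then $\chi_\lambda(l)=0$;
\item if $\OO$ is exceptional, then $\chi_\lambda(0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f^+_{\mathbf1}(l)=\dim R_l$ and $f^-_{\mathbf1}(l)=(-1)^{n+1}\dim R_{\vo-l}$. Since $\vc\in L_+$, the function $f^+_\lambda$ is supported in $L_+$ and $f^-_\lambda$ is supported in $\vo-L_+$. So Lemma~\ref{cohomology} gives (1) and (2). If $\OO$ is exceptional, then $\vo\notin L_+$ and so $f^-_\lambda(0)=0$. Finally, $f^+_\lambda(0)=1$.
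\end{proof}

Define a bilinear form $B_\lambda$ on $\OO(\Gamma)$ by
\[
B_\lambda(e^l,e^{l'})=\chi_\lambda(l'-l).
\]
Then $B_{\mathbf1}$ is the pullback of the Euler form along the map $\OO(\Gamma)\to K_0(X)\otimes\C$ that sends $e^l$ to $[\OO(l)]$. Set
\[
N(\lambda)=\{\gamma\in G\mid\gamma_i\neq\lambda_i\text{ for all }i\}.
\]

\begin{proposition}\label{rank}
Regard finite subsets of $\Gamma$ as reduced divisors. The divisor of poles of $F_\lambda$ on $\Gamma$ is
\begin{equation}\label{poles}
D_\lambda=\sum_{i=1}^n\{\gamma\in\Gamma\mid\gamma_i=\lambda_i\}-G+N(\lambda).
\end{equation}
The left kernel of $B_\lambda$ is the ideal of $D_\lambda$. Hence $B_\lambda$ has rank
\[
\rho(\lambda):=\deg D_\lambda=\tau\Big(\sum_{i=1}^nq_i-d\Big)+|N(\lambda)|.
\]
\end{proposition}

\begin{proof}
The first sum in \eqref{poles} is the divisor of zeros of the denominator of $F_\lambda$. The numerator has simple zeros at the points of $G$ and no other zeros. Such a zero lowers the order of a pole exactly when it lies outside $N(\lambda)$. This gives \eqref{poles} and its degree.

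Next we show that
\begin{equation}\label{residue}
\chi_\lambda(l)=-\frac1\tau\sum_{\gamma\in\Gamma}\Res_\gamma\Big(F_\lambda\,e^{-l}\,\frac{dz}z\Big).
\end{equation}
Parametrize a component of $\Gamma$ by $z\mapsto\gamma_0\cdot(z^{q_1},\dots,z^{q_n})$. On this component, the residue of $F_\lambda e^{-l}dz/z$ at $z=0$ is
\[
\sum_{\deg l'=\deg l}f^+_\lambda(l')\,e^{l'-l}(\gamma_0).
\]
The characters of degree zero are the characters of the finite group $\Gamma/J_w$. Summing over all components therefore gives $\tau f^+_\lambda(l)$. In the same way, the residues at $z=\infty$ add up to $-\tau f^-_\lambda(l)$. The residue theorem now gives \eqref{residue}.

By linearity, for all $g\in\OO(\Gamma)$ and $l'\in L$,
\[
B_\lambda(g,e^{l'})=-\frac1\tau\sum_{\gamma\in\Gamma}\Res_\gamma\Big(gF_\lambda\,e^{-l'}\,\frac{dz}z\Big).
\]
The functions $e^{-l'}$ span $\OO(\Gamma)$. As $\Gamma$ is an affine curve, a regular function on it can have any prescribed jets at finitely many points. So $g$ lies in the left kernel if and only if $gF_\lambda$ has no pole on $\Gamma$.
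\end{proof}

\begin{corollary}\label{K0}
We have $\rk K_0(X)\geq\rho(\mathbf1)$.
\end{corollary}

\begin{proof}
The form $B_{\mathbf1}$ has rank $\rho(\mathbf1)$ and factors through $K_0(X)\otimes\C$.
\end{proof}

\section{Lengths of exceptional collections of line bundles}\label{sec:length}

\begin{proposition}\label{bound}
If $\OO(l_1),\dots,\OO(l_r)$ is an exceptional collection on $X$, then $r\leq\rho(\lambda)$ for every $\lambda\in(\C^*)^n$.
\end{proposition}

\begin{proof}
We may assume $r\geq1$. Then $\OO$ is exceptional, and $\OO(l_j-l_i)$ is acyclic for $j<i$. By Lemma~\ref{support}, the matrix $\big(B_\lambda(e^{l_i},e^{l_j})\big)_{i,j}$ is upper triangular with ones on the diagonal. So $B_\lambda$ has rank at least $r$.
\end{proof}

\begin{lemma}\label{drop}
If $w$ is not a Brieskorn--Pham polynomial, then $\rho(\lambda)<\rho(\mathbf1)$ for some $\lambda$.
\end{lemma}

\begin{proof}
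Since $w$ has only $n$ monomials, it does not contain a pure power of every variable. By \eqref{pointer}, it contains a monomial $x_i^ax_j$ with $j\neq i$. Every $\gamma\in G$ fixes this monomial, so $\gamma_j\neq1$ implies $\gamma_i\neq1$. Thus
\[
N(\mathbf1)=\{\gamma\in G\mid\gamma_k\neq1\text{ for all }k\neq i\}.
\]
Let $\zeta$ be a primitive $d$th root of unity and put $\xi=(\zeta^{q_1},\dots,\zeta^{q_n})\in G$. As $0<q_k<d$ for all $k$, we have $\xi\in N(\mathbf1)$. Take $\lambda_i=\xi_i$, and $\lambda_k=1$ for $k\neq i$. Then $N(\lambda)\subseteq N(\mathbf1)\setminus\{\xi\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(4)$\Rightarrow$(1). If $w$ is a Brieskorn--Pham polynomial, the sum of the $\OO(l)$ with $l\in L_+$ and $(n-2)\vc-l\in L_+$ is a tilting bundle on $X_w$, by \cite{IU12,HIMO}.

(1)$\Rightarrow$(2). The stack $X_w$ is integral and $H^0(\OO)=\C$. So there is no cycle of non-zero maps between non-isomorphic line bundles. The distinct summands of the tilting object can therefore be ordered into a full exceptional collection.

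(2)$\Rightarrow$(3). A full exceptional collection gives a basis of $K_0(X_w)$.

(3)$\Rightarrow$(4). By Proposition~\ref{picard}, every line bundle on $X_w$ is some $\OO(l)$. Suppose that $w$ is not a Brieskorn--Pham polynomial, and take $\lambda$ as in Lemma~\ref{drop}. By Proposition~\ref{bound} and Corollary~\ref{K0}, an exceptional collection of line bundles has length at most
\[
\rho(\lambda)<\rho(\mathbf1)\leq\rk K_0(X_w).\qedhere
\]
\end{proof}

\begin{example}
Take $\Gamma=\Gamma_w$, and take $\lambda$ from the proof of Lemma~\ref{drop}. For the cubic threefold \eqref{klein} we have $\tau=11$ and $|N(\mathbf1)|=32$, so $\rho(\mathbf1)=54$ and $\rho(\lambda)=53$. For the cubic surface
\[
w=x_1^2x_2+x_2^3+x_3^3+x_4^3
\]
we have $\tau=18$, $|N(\mathbf1)|=16$ and $|N(\lambda)|=12$. Here an exceptional collection of line bundles has at most $30$ objects, while $\rk K_0(X_w)\geq34$.
\end{example}

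\begin{proof}[Proof of Theorem~\ref{subgroups}]
One direction is part of Theorem~\ref{main}. For the other, let $\mathcal E$ be a full exceptional collection of line bundles on $X$. By Proposition~\ref{picard}(1), its members have the form $\OO(l)$. The proof of (3)$\Rightarrow$(4) applies to $X$ and shows that $w=x_1^{p_1}+\dots+x_n^{p_n}$.

Let $L_w$ be the character group of $\Gamma_w$, and let $\pi\colon X\to X_w$ be the natural finite \'etale cover. The sheaf $\pi_*\OO(l)$ is the sum of the $\OO(\tilde l)$ over all lifts $\tilde l\in L_w$ of $l$. So for $k\in L$ with a lift $\tilde k$,
\[
\Ext^*_X(\OO(k),\OO(l))=\bigoplus_{\tilde l\mapsto l}\Ext^*_{X_w}(\OO(\tilde k),\OO(\tilde l)).
\]
Hence all the lifts of members of $\mathcal E$ form an exceptional collection $\widetilde{\mathcal E}$ on $X_w$, in which distinct lifts of one member are mutually orthogonal. An object orthogonal to $\widetilde{\mathcal E}$ pulls back to an object orthogonal to $\mathcal E$, so it is zero. Thus $\widetilde{\mathcal E}$ is full.

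Suppose that $\Gamma\neq\Gamma_w$, and choose $0\neq h\in\ker(L_w\to L)$. Tensoring with $\OO(h)$ permutes the basis $\widetilde{\mathcal E}$ of $K_0(X_w)$ without fixed points, so it has trace zero.

We now compute this trace by applying Proposition~\ref{rank} to $\Gamma_w$. The map $\OO(\Gamma_w)\to K_0(X_w)\otimes\C$ is surjective, and the Euler form on its target is non-degenerate. So the target is the quotient of $\OO(\Gamma_w)$ by the ideal of $D_{\mathbf1}$. By \eqref{poles}, the trace of multiplication by $e^h$ on this quotient is
\[
\sum_{i=1}^n\ \sum_{\gamma\in\Gamma_w,\ \gamma_i=1}e^h(\gamma)-\sum_{\gamma\in G_w}e^h(\gamma)+\sum_{\gamma\in N(\mathbf1)}e^h(\gamma).
\]
Each of the finite groups $\{\gamma_i=1\}$ and $G_w$ generates $\Gamma_w$ together with $J_w$. Since $e^h$ is trivial on $J_w$, it is non-trivial on each of these groups, and the first two terms vanish. The group $G_w$ is the product of the groups of $p_i$th roots of unity. Writing $h=\sum h_i\vx_i$, the last term is
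\[
\prod_{i=1}^n\ \sum_{\zeta^{p_i}=1,\ \zeta\neq1}\zeta^{h_i}.
\]
Each factor equals $p_i-1$ or $-1$. So the trace is non-zero, a contradiction.
\end{proof}

The gap between the greatest length and the rank can be large. To see this we use pairs of line bundles with a morphism in one direction and a top $\Ext$ in the other, as in \cite[Section 4]{FKK20}.

\begin{proposition}\label{ratio}
Let $n\geq4$, $m\geq2$ and $w=x_1^2x_2+x_2^m+\dots+x_n^m$. Every exceptional collection of line bundles on $X_w$ has length at most
\[
\frac{2(n-2)}{m-1}\,\rk K_0(X_w).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{picard}, every line bundle is some $\OO(l)$. From $\tau d=2m^{n-1}$ we get $\tau q_1=(m-1)m^{n-2}$, and $\tau q_i=2m^{n-2}$ for $i\geq2$.

Put $\delta=\vx_3+\dots+\vx_n$, so that $\vo+\delta=\vx_1$. By Lemma~\ref{cohomology}, $\OO(k\delta)$ is not acyclic for any $k\in\Z$. So the members of an exceptional collection are distinct modulo $\delta$, and there are at most $|L/\Z\delta|=2(n-2)m^{n-2}$ of them.

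On the other hand, $\vc=m\vx_2$, so every $\gamma\in G$ with $\gamma_1=1$ also has $\gamma_2=1$ and cancels only one of the two corresponding zeros of the denominator of $F_{\mathbf1}$. Thus $F_{\mathbf1}$ has a pole at every point of $\{\gamma_1=1\}$. Corollary~\ref{K0} gives $\rk K_0(X_w)\geq\tau q_1=(m-1)m^{n-2}$.
\end{proof}

\section{Computations on surfaces with a coordinate line}\label{sec:surf}

Both families in Theorem~\ref{surfaces} have the form
\[
w=x_1^ax_2+x_2^2x_3^{\epsilon}+x_3^bx_4+x_4^p,\qquad a,b,p\geq2,\quad\epsilon\in\{0,1\}.
\]
In this section $\Gamma=\Gamma_w$. The polynomial $w$ is the determinant of
\[
M=\begin{pmatrix}x_2&x_4\\-x_3^b-x_4^{p-1}&x_1^a+x_2x_3^\epsilon\end{pmatrix}.
\]
This matrix vanishes only at the origin, so it has rank one on $U$. Let $\widetilde U\to U$ be the $\gm$-torsor of factorizations $M=\binom ts\,(y\ \ v)$. Eliminating $x_2=ty$ and $x_4=tv$ presents $\widetilde U$ as the subscheme of $\A^2_{x_1,x_3}\times(\A^2_{s,t}\setminus0)\times(\A^2_{y,v}\setminus0)$ given by
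\begin{equation}\label{cox}
x_1^a=sv-ty\,x_3^\epsilon,\qquad x_3^b=-sy-(tv)^{p-1}.
\end{equation}
We have $X_w=[\widetilde U/(\Gamma_w\times\gm)]$. The character group of $\Gamma_w\times\gm$ is $\Lambda=L\oplus\Z\vt$. It is generated by the degrees $\vx_1,\vx_3,\vs,\vt,\vy,\vv$ of the six coordinates, with defining relations
\begin{equation}\label{relations}
a\vx_1=\vs+\vv=\vt+\vy+\epsilon\vx_3,\qquad b\vx_3=\vs+\vy=(p-1)(\vt+\vv).
\end{equation}

\begin{lemma}\label{monomials}
Every line bundle on $X_w$ is isomorphic to $\OO(l)$ for some $l\in\Lambda$. The cohomology of $\OO(l)$ has a basis consisting of the Laurent monomials
\[
x_1^rx_3^{r'}s^St^Ty^Yv^V,\qquad0\leq r<a,\quad0\leq r'<b,
\]
of degree $l$ for which each of the pairs $(S,T)$ and $(Y,V)$ has either both entries non-negative or both entries negative. The cohomological degree of such a monomial is the number of negative pairs.
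\end{lemma}

\begin{proof}
The only coordinate line on $X_w$ is $\{x_2=x_4=0\}$, and it is the zero scheme of $t$. So the first statement follows from Proposition~\ref{picard}(2). By \eqref{cox}, $\widetilde U$ is finite over $(\A^2\setminus0)^2$. Its structure sheaf is free over that of $(\A^2\setminus0)^2$, with basis the $x_1^rx_3^{r'}$. The K\"unneth formula gives the rest.
\end{proof}

In the first family, $X_w$ is a root stack over a toric stack. The collection below follows the pattern used for root stacks in \cite{IU12,LO17}, and we verify it directly.

\begin{proof}[Proof of Theorem~\ref{surfaces}(1)]
Here $\epsilon=0$ and $p=2$. By \eqref{relations}, the element $\theta=\vs-\vt=\vv-\vy$ has order two. The subgroup generated by $\vs,\vt,\vy,\vv$ is
\[
\Lambda_0=\Z\vt\oplus\Z\vy\oplus(\Z/2)\theta.
\]
Write $(i,j;k)=i\vt+j\vy+k\theta$, so that $a\vx_1=(1,1;0)$ and $b\vx_3=(1,1;1)$. Every $l\in\Lambda$ is uniquely of the form $(i,j;k)+r\vx_1+r'\vx_3$ with $0\leq r<a$ and $0\leq r'<b$. We call $(i,j)$ the bidegree of $l$. By Lemma~\ref{monomials}, $H^*(\OO(l))$ is the part of $H^*(\PP^1\times\PP^1,\OO(i,j))$ spanned by the monomials with $S+V\equiv k\pmod2$.

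Let $\mathcal B$ be the set of all $r\vx_1+r'\vx_3$ with $0\leq r\leq a$ and $0\leq r'\leq b$. Let $\mathcal B_0\subset\mathcal B$ be the subset where $rr'=0$, and put $\mathcal A=(\mathcal B_0+\vs)\cup(\mathcal B_0+\vt)$. We claim that $\bigoplus_{l\in\mathcal A\cup\mathcal B}\OO(l)$ is tilting.

\emph{Vanishing.} For $l,l'\in\mathcal B$, the bidegree of $l'-l$ is $(\kappa,\kappa)$ with $\kappa\geq-2$. Moreover $\kappa\geq-1$ if $l\in\mathcal B_0$. So the differences of elements of $\mathcal A\cup\mathcal B$ have the following bidegrees.
\[
\begin{array}{c|cc}
l'-l&l'\in\mathcal A&l'\in\mathcal B\\\hline
l\in\mathcal A&(\kappa,\kappa),\ \kappa\geq-1&(\kappa-1,\kappa),\ \kappa\geq-1\\
l\in\mathcal B&(\kappa+1,\kappa),\ \kappa\geq-2&(\kappa,\kappa),\ \kappa\geq-2
\end{array}
\]
Among these, only $(-2,-2)$ has higher cohomology on $\PP^1\times\PP^1$, and it is spanned by $(styv)^{-1}$, for which $S+V$ is even. When this bidegree occurs, the $\Lambda_0$-part of $l'-l$ is $-a\vx_1-b\vx_3=(-2,-2;1)$. So all higher $\Ext$ groups vanish, and our line bundles form a strong exceptional collection. Let $\TT$ be the admissible subcategory that they generate.

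\emph{Generation.} We write $l\in\TT$ for $\OO(l)\in\TT$, and $*$ for both values of $k$. The Koszul complexes of $(s,t)$ and $(y,v)$ are exact on $X_w$. Their terms have degrees
\begin{align*}
&(i,j;k),\quad(i+1,j;*),\quad(i+2,j;k+1),\\
&(i,j;k),\quad(i,j+1;*),\quad(i,j+2;k+1),
\end{align*}
respectively. The set $\mathcal A\cup\mathcal B$ contains
\[
(0,0;0),\quad(1,0;*),\quad(1,1;*),\quad(2,1;*),\quad(2,2;1).
\]
The second complex gives $(2,0;0)\in\TT$, and the first gives $(2,0;1)\in\TT$. The first complex then gives all $(i,0;k)$ and $(i,1;k)$. The second now gives all of $\Lambda_0$.

Fix $0<r<a$, and let $\Sigma=\{l\in\Lambda_0\mid l+r\vx_1\in\TT\}$. Let $C$ be the divisor $x_1^r=0$. Since $\Lambda_0\subset\TT$, we have $l\in\Sigma$ if and only if $\OO_C(l+r\vx_1)\in\TT$. On $C$ we have $sv=ty$, so $t/v=s/y$ is a nowhere vanishing section of $\OO_C(\vt-\vv)$. Hence $\Sigma$ is invariant under translation by $\vt-\vv=(1,-1;1)$. It contains $(0,0;0)$, $(1,0;*)$ and $b\vx_3$, and so also $b\vx_3+\vt-\vv=(2,0;0)$. The first Koszul complex gives all $(i,0;k)$, and translation gives $\Sigma=\Lambda_0$.

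The same argument shows that $\Lambda_0+r'\vx_3\subset\TT$ for $0<r'<b$. In that case one uses $sy=-tv$ and $a\vx_1+\vt-\vy=(2,0;0)$.

Finally, let $0<r<a$ and $0<r'<b$, and let $Z$ be the zero-dimensional substack $x_1^r=x_3^{r'}=0$. By the Koszul resolution of $\OO_Z$, for $l\in\Lambda_0$ the bundle $\OO(l+r\vx_1+r'\vx_3)$ lies in $\TT$ if and only if its restriction to $Z$ does. On $Z$, the equations $sv=ty$ and $sy=-tv$ force $s,t,y,v$ all to be non-zero. So this restriction does not depend on $l$. For $l=0$ it lies in $\TT$.

Thus $\TT$ contains every $\OO(l)$. Since $U$ is quasi-affine, an object right orthogonal to all of these is zero. Hence $\TT=\dbcoh{X_w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfaces}(2)]
Here $\epsilon=1$ and $a=b=p=m$. The stabilizer of $(0,1,0,0)\in U$ is defined by $\gamma_2=1$ and $\gamma_1^m=\gamma_3=\gamma_3^m\gamma_4=\gamma_4^m$. It has order $m(m^2-m+1)$. All its characters are restrictions of line bundles, so
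\begin{equation}\label{lower}
\rk K_0(X_w)\geq m(m^2-m+1).
\end{equation}

Put $\delta_1=\vx_1+\vv$ and $\delta_2=\vx_1+\vx_3+\vt$. By \eqref{relations}, the group $\Lambda/\langle\delta_1,\delta_2\rangle$ is generated by $\vx_1$ and $\vx_3$, with relations
\[
2(m+1)\vx_1=m\vx_3,\qquad2(m-1)\vx_1+(2m-1)\vx_3=0.
\]
It has order $6m^2-2$. In particular $\delta_1$ and $\delta_2$ are linearly independent. Represent the members of an exceptional collection of line bundles by elements of $\Lambda$. We show that each coset of $\langle\delta_1,\delta_2\rangle$ contains at most three of them. The collection then has length at most $18m^2-6$, which is less than the bound \eqref{lower} for $m\geq19$.

We have $\vo=\vs-\vx_1-\vx_3-\vt$, so $\vo+\delta_1=\vy$ and $\vo+\delta_2=\vs$. Let $\delta=i\delta_1+j\delta_2\neq0$ with $i,j\geq0$. Then $\OO(\delta)$ and $\OO(\vo+\delta)$ have non-zero sections. By Serre duality, neither $\OO(\delta)$ nor $\OO(-\delta)$ is acyclic. So the members in one coset are pairwise incomparable in $\Z^2$. If there were four, two of them would differ by $j\delta_2-i\delta_1$ with $i,j\geq3$. By Serre duality again, one of
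\[
\OO(j\delta_2-i\delta_1),\qquad\OO(\vs+(j-1)\delta_2-i\delta_1)
\]
would be acyclic. It therefore suffices to prove that $\OO(l)$ is not acyclic when
\[
l=\eta\vs+j\delta_2-i\delta_1,\qquad\eta\in\{0,1\},\quad i\geq3,\quad j\geq1.
\]

For $k\in\Z$, add $k(m\vx_1-\vt-\vy-\vx_3)=0$ to $l$. Then reduce the coefficients of $\vx_1$ and $\vx_3$ to the range $[0,m)$, using $m\vx_1=\vs+\vv$ and $m\vx_3=\vs+\vy$. This gives a Laurent monomial $M_k$ of degree $l$ with exponents
\begin{align*}
S_k&=\eta+k+\Big\lfloor\frac{j-i}m\Big\rfloor+\Big\lfloor\frac{j-k}m\Big\rfloor,&T_k&=j-k,\\
Y_k&=\Big\lfloor\frac{j-k}m\Big\rfloor-k,&V_k&=k+\Big\lfloor\frac{j-i}m\Big\rfloor-i.
\end{align*}
We have $S_{k+1}-S_k\in\{0,1\}$ for all $k$, and $V_k\leq S_k-i$ for $k\leq j$. The sequence $Y_k$ is strictly decreasing, with $Y_0\geq0>Y_j$. Let $k\in[1,j]$ be the least index with $Y_k<0$. We apply Lemma~\ref{monomials} in three cases.
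\begin{itemize}
\item Suppose $V_k\geq0$. Then $S_k\geq3$. The monomial $M_{k-2}\cdot(tv)^{m-1}/(sy)$ has degree $l$ and no negative exponent. So $H^0(\OO(l))\neq0$.
\item Suppose $V_k<0\leq S_k$. Then $M_k$ gives a non-zero class in $H^1(\OO(l))$.
\item Suppose $S_k<0$. If $S_{k'}=0$ for some $k<k'\leq j$, then $M_{k'}$ gives a non-zero class in $H^1(\OO(l))$. Otherwise $S_{j+1}=S_j<0$, and $T_{j+1}$, $Y_{j+1}$ and $V_{j+1}=V_j+1$ are also negative. Then $M_{j+1}$ gives a non-zero class in $H^2(\OO(l))$.
\end{itemize}
In each case $\OO(l)$ is not acyclic.
\end{proof}

\end{document}
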